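# The complexity of universal rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the complexity of universal rigidity in every fixed dimension $d\ge1$. Deciding whether a graph is generically universally rigid in $\mathbb R^d$ is complete for the universal theory of the reals. Hence these graphs have no good characterization, even on the line, unless $\mathsf{NP}=\mathsf{coNP}$. Deciding whether a given rational framework is universally rigid is polynomial-time equivalent to exact semidefinite feasibility, even for frameworks in general position. The same holds for dimensional rigidity and super stability. We also show that positive semidefinite and Euclidean distance matrix completion are equivalent to exact semidefinite feasibility.

## 1. Introduction

A *framework* $(G,p)$ in $\mathbb R^d$ is a graph $G=(V,E)$ with a map $p:V\to\mathbb R^d$. Two frameworks of $G$, in any dimensions, are *equivalent* if they have the same edge lengths. A framework is *universally rigid* if every equivalent framework is congruent to it. It is *generic* if its coordinates are algebraically independent over $\mathbb Q$. A graph is *generically universally rigid in $\mathbb R^d$* if all its generic frameworks in $\mathbb R^d$ are universally rigid.

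Suppose that $p$ affinely spans $\mathbb R^d$, and write $\hat p_i=(1,p_i)$.

- The framework is *dimensionally rigid* if no equivalent framework has affine dimension greater than $d$.
- A *stress matrix* is a symmetric matrix $\Omega$ with $\Omega_{ij}=0$ for distinct nonadjacent $i,j$, and $\sum_j\Omega_{ij}\hat p_j=0$ for all $i$. We call it *full* if it is positive semidefinite (PSD) of rank $|V|-d-1$.
- There is a *conic at infinity* if some nonzero quadratic form vanishes on all edge vectors $p_i-p_j$.
- The framework is *super stable* if it has a full stress matrix and no conic at infinity.

### Previous results

Connelly [Co] proved that super stability implies universal rigidity. Gortler and Thurston [GT] proved the converse for generic frameworks. Connelly and Gortler [CG] characterized universal rigidity of arbitrary frameworks by sequences of stress matrices. Two basic questions remained.

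**Which graphs are generically universally rigid?** This question is raised in [GT] and studied by Jordán and Nguyen [JN]. An inductive characterization for $d=1$ was conjectured in 2011. Dantas e Moura, Jordán and Silverman [DJS] disproved it, and record the problem as open for all $d\ge1$. In contrast, a graph has *some* generic universally rigid framework exactly when it is generically globally rigid [CGT]. That property can be tested in randomized polynomial time [GHT].

**How hard is it to test a given framework?** Connelly and Gortler write: "There are no known hardness results, nor are there any provably correct efficient algorithms" [CG, §1.4]. The question is listed as open in [DJS], even for $d=1$. The complexity of PSD and Euclidean distance matrix completion has likewise been open [LV, LL].

The problems in the last paragraph can be written as semidefinite programs. Let SDF denote *exact semidefinite feasibility*: given rational symmetric matrices $M_0,\dots,M_n$, is $M_0+\sum x_iM_i\succeq0$ for some real $x$? The closest hardness result I know is due to Bhardwaj, Chen and Narayanan [BCN]. They show that testing whether a cut is the unique optimum of the Max-Cut relaxation is equivalent to SDF.

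### New results

All reductions are polynomial-time many-one reductions in the Turing model. The class $\exists\mathbb R$ consists of the problems reducible to the existential theory of the reals. The class $\forall\mathbb R\supseteq\mathsf{coNP}$ consists of their complements.

**Theorem A.** *For every fixed $d\ge1$, deciding whether a graph is generically universally rigid in $\mathbb R^d$ is $\forall\mathbb R$-complete.*

Thus, unless $\mathsf{NP}=\mathsf{coNP}$, the property has no certificates checkable in polynomial time. This excludes any inductive characterization by polynomially many efficiently checkable steps. Unless $\mathsf{NP}=\exists\mathbb R$, its failure has no such certificates either. The proof also has an unconditional consequence.

**Corollary A′.** *For every $k\ge1$ there is a graph on $O(k)$ vertices with the following property. It has generic frameworks on the line that are not universally rigid, but in each of them the ratio of the largest to the smallest distance between vertices is at least $2^{2^k}$.*

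**Theorem B.** *For every fixed $d\ge1$, each of the following properties of a rational framework spanning $\mathbb R^d$ is equivalent, as a decision problem, to SDF: universal rigidity, dimensional rigidity, super stability. This remains true when the vertices are distinct integer points of the moment curve $(u,u^2,\dots,u^d)$, and hence are in general position.*

**Theorem C.** *PSD matrix completion with fully specified diagonal, and Euclidean distance matrix completion, are each equivalent to SDF.*

We do not decide whether SDF lies in $\mathsf P$. Theorem B shows that this is the same question as whether universal rigidity on the line lies in $\mathsf P$. By [TV], it also shows that universal rigidity is at least as hard as comparing numbers given by arithmetic circuits.

### Method

A clique on the line behaves as a rigid rod. Three bars between two rods determine a Möbius transformation, and the rods can separate only if its fixed-point equation has nonpositive discriminant. An inversion (Section 4) lets us impose many such conditions simultaneously on points of a single rod (Section 5). These conditions can perform arithmetic to doubly exponential precision (Section 6). The same inversion turns a matrix completion problem into a framework (Section 9).

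## 2. Results used

**(R1)** [Co] A super stable framework is universally rigid.

**(R2)** [GT, Theorem 1] A generic universally rigid framework in $\mathbb R^d$ with at least $d+2$ vertices has a full stress matrix.

**(R3)** [Al; CG, §5] Every framework equivalent to a dimensionally rigid framework is an affine image of it. A framework is universally rigid if and only if it is dimensionally rigid and has no conic at infinity.

**(R4)** [BPR, Theorem 14.16] There is a polynomial $P$ with the following property. A set defined by an existential formula of length $L$, in the language $0,1,+,\cdot,=,<$, is a Boolean combination of sign conditions on nonzero integer polynomials whose degrees and coefficient bit lengths are at most $2^{P(L)}$.

In particular, suppose such a set is a ray $[\rho,\infty)$ with $\rho>0$. Cauchy's root bound gives $2^{-2^\ell}<\rho<2^{2^\ell}$ for $\ell=P(L)+1$.

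**(R5)** [AAM] The following problem, ETR-INV, is $\exists\mathbb R$-complete. Given equations of the forms $x=1$, $x+y=z$ and $xy=1$, decide whether they have a solution with all variables in $[\frac12,2]$.

**(R6)** [Ra] From an instance of SDF one can construct in polynomial time another that is feasible exactly when the first is infeasible.

We also use the fact that a semialgebraic set defined over $\mathbb Q$ contains a generic point if and only if it has nonempty interior.

## 3. Lifts

Let $G=(V,E)$ be a graph and let $t:V\to\mathbb R$ be any map. A *lift* of $(G,t)$ consists of vectors $y_i$ in some Euclidean space and real numbers $v_i$ such that
$$|y_i-y_j|^2=(t_i-t_j)(v_i-v_j)\qquad(ij\in E).$$
The lift is *trivial* if $y_i=\alpha+\beta t_i$ for all $i$, for some vectors $\alpha,\beta$.

**Lemma 1.** *On a clique with at least two vertices on which $t$ is injective, every lift has the form $y=\alpha+\beta t$, $v=c+|\beta|^2t$.*

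*Proof.* Put $\beta_{ij}=(y_i-y_j)/(t_i-t_j)$. Then $|\beta_{ij}|^2=(v_i-v_j)/(t_i-t_j)$. If $t_i<t_j<t_k$ and $\theta=(t_j-t_i)/(t_k-t_i)$, then
$$\beta_{ik}=\theta\beta_{ij}+(1-\theta)\beta_{jk},\qquad |\beta_{ik}|^2=\theta|\beta_{ij}|^2+(1-\theta)|\beta_{jk}|^2.$$
Strict convexity of $|\cdot|^2$ makes the three slopes equal. Hence all slopes are equal. ∎

Let $G^{(d)}$ be obtained from $G$ by adding $d-1$ *apexes*, adjacent to each other and to all of $V$. A framework $p$ of $G^{(d)}$ in $\mathbb R^d$ *projects to $t$* if there is a linear map $\pi:\mathbb R^{d+1}\to\mathbb R^2$ such that

- the vectors $\hat p_c$ of the apexes form a basis of $\ker\pi$, and
- $\pi(\hat p_i)=\mu_i(1,t_i)$ with $\mu_i\ne0$ for each $i\in V$.

The next lemma combines convex duality with the known behaviour of stresses under coning [CW].

**Lemma 2.** *Suppose that $G$ has an edge, $t$ is injective, and $p$ projects to $t$. The following are equivalent:*

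1. *$(G^{(d)},p)$ is super stable;*
2. *$(G^{(d)},p)$ has a full stress matrix;*
3. *every lift of $(G,t)$ is trivial.*

*Proof.* An edge of $G$ together with the apexes is a clique whose vectors $\hat p$ form a basis of $\mathbb R^{d+1}$. So $p$ spans $\mathbb R^d$. A quadratic form vanishing on all edge vectors of this simplex is zero, by polarization. Thus (1) and (2) are equivalent.

Let $Z$ be the space of linear dependencies among all the vectors $\hat p_i$, apexes included. Let $Z_0$ be the space of dependencies among the vectors $(1,t_i)$, $i\in V$. The map $T:z\mapsto(\mu_iz_i)_{i\in V}$ restricts to an isomorphism $Z\to Z_0$. Indeed, $Tz\in Z_0$ says that $\sum_{i\in V}z_i\hat p_i\in\ker\pi$, and then a unique choice of the apex coordinates puts $z$ in $Z$.

Hence $\Omega\mapsto T\Omega T^{\mathsf T}$ is a bijection from symmetric matrices with columns in $Z$ to symmetric matrices with columns in $Z_0$. It preserves the numbers of positive and negative eigenvalues. For $i,j\in V$ it multiplies the $(i,j)$ entry by $\mu_i\mu_j$. All nonadjacent pairs lie in $V$. So (2) holds if and only if $(G,t)$ has a full stress matrix.

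Let $Y$ be the Gram matrix of vectors $y_i$. For a stress matrix $\Omega$ of $(G,t)$,
$$\operatorname{tr}(\Omega Y)=-\sum_{ij\in E}\Omega_{ij}|y_i-y_j|^2.$$
The vectors $(\Omega_{ij})_{ij\in E}$ that come from stress matrices are exactly those orthogonal to $((t_i-t_j)(v_i-v_j))_{ij\in E}$ for every $v$. Therefore $y$ is part of a lift if and only if $\operatorname{tr}(\Omega Y)=0$ for every stress matrix $\Omega$.

If some $\Omega$ is full, this puts each coordinate of $y$ in $\ker\Omega=\operatorname{span}(\mathbf 1,t)$. So every lift is trivial.

Suppose no stress matrix is full. Within the symmetric matrices with columns in $Z_0$, the subspace of stress matrices then misses the open convex cone of matrices positive definite on $Z_0$. Separation gives a nonzero PSD matrix $Y$, with columns in $Z_0$, that is orthogonal to every stress matrix. It is the Gram matrix of a lift. This lift is nontrivial, because its coordinates span a nonzero subspace of $Z_0=\{\mathbf 1,t\}^\perp$. ∎

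**Lemma 3.** *Suppose that $G$ has an edge and at least three vertices. Then $G^{(d)}$ fails to be generically universally rigid in $\mathbb R^d$ if and only if $(G,t)$ has a nontrivial lift for some generic $t$.*

*Proof.* Let $e_0,\dots,e_d$ be the standard basis of $\mathbb R^{d+1}$. Let $C$ be the matrix whose columns are the apex vectors $\hat p_c$, and put
$$\pi(x)=\big(\det(C,e_d,x),\ \det(C,e_{d-1},x)\big).$$
For $p$ in a nonempty Zariski open set, $(C,e_{d-1},e_d)$ is invertible and $\pi$ projects $p$ to a point $t(p)\in\mathbb R^V$. The map $p\mapsto t(p)$ is rational over $\mathbb Q$.

With the apexes fixed, $t_i$ is a nonconstant linear-fractional function of $p_i$ alone. So the map has dense image. It follows that $t(p)$ is generic whenever $p$ is. It also follows that every nonempty open set contains $t(p)$ for some generic $p$.

If all lifts over all generic $t$ are trivial, then every generic $p$ is universally rigid by Lemma 2 and (R1).

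Conversely, the set of $t$ with a nontrivial lift is semialgebraic over $\mathbb Q$, since we may take $y_i\in\mathbb R^{|V|}$. If it contains a generic point, it contains an open set, and hence contains $t(p)$ for some generic $p$. By Lemma 2 and (R2), this $p$ is not universally rigid. ∎

## 4. The inversion lemma

Let $H$ be a connected graph and let $A$ be a set of at least two further vertices. Assign to each vertex of $H$ a *foot* in $A$. Different vertices may share a foot. Let $G(H,A)$ consist of $H$, a clique on $A$, and an edge from each vertex of $H$ to its foot.

Given a real function $t$ on the vertices of $G(H,A)$, write $s_x$ for the value of $t$ at the foot of $x\in V(H)$.

**Lemma 4.** *Let $t$ be injective. Then $(G(H,A),t)$ has a nontrivial lift if and only if $(H,s)$ has a lift $(w,r)$ with*
$$|w_x|^2=(s_x-t_x)\,r_x\ne0\qquad\text{for all }x\in V(H).\tag{1}$$

*Proof.* By Lemma 1, a lift $(y,v)$ equals $(\alpha+\beta t,\ c+|\beta|^2t)$ on $A$. The pair
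$$\big(y-\alpha-\beta t,\ \ v-2\beta\cdot(y-\alpha)+|\beta|^2t-c\big)$$
is again a lift, and it vanishes on $A$. So a nontrivial lift exists if and only if there is a lift that vanishes on $A$ and has $y\not\equiv0$.

For such a lift, the edge from $x$ to its foot says $|y_x|^2=(t_x-s_x)v_x$. Substitute this into the equations for the edges of $H$. The whole system becomes
$$2\,y_x\cdot y_{x'}=(t_{x'}-s_x)v_x+(t_x-s_{x'})v_{x'}\qquad(x=x'\text{ or }xx'\in E(H)).\tag{2}$$
If $v_x=0$, then $y_x=0$. Since $t_x\ne s_{x'}$, (2) then gives $v_{x'}=0$ for each neighbour $x'$. As $H$ is connected, $y\not\equiv0$ holds exactly when every $v_x$ is nonzero.

In that case put $w_x=y_x/v_x$ and $r_x=-1/v_x$. This substitution is invertible. Dividing (2) by $v_xv_{x'}$ gives
$$2\,w_x\cdot w_{x'}=(s_{x'}-t_x)r_x+(s_x-t_{x'})r_{x'}\qquad(x=x'\text{ or }xx'\in E(H)).\tag{3}$$
This is (2) with $s$ and $t$ interchanged. So it says exactly that $(w,r)$ is a lift of $(H,s)$ and that $|w_x|^2=(s_x-t_x)r_x$. ∎

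## 5. From elliptic conditions to graphs

An *elliptic condition* is an expression
$$[a_1,a_2,a_3\to b_1,b_2,b_3],$$
where each triple consists of three distinct variables. The two triples may overlap.

Give the variables values in $\mathbb R\cup\{\infty\}$, distinct within each triple. There is a unique real Möbius map
$$g(u)=\frac{m_1u+m_2}{m_3u+m_4}$$
with $g(a_i)=b_i$ for $i=1,2,3$. Its fixed-point polynomial $m_3u^2+(m_4-m_1)u-m_2$ has discriminant
$$\Delta=(m_4-m_1)^2+4m_2m_3.$$
The condition holds *strictly* if $\Delta<0$ and *weakly* if $\Delta\le0$. This defines strict and weak solutions of a finite system of conditions.

Strict solutions form an open set. Since $\Delta=\operatorname{tr}^2-4\det$ for the matrix of $g$, both kinds of solution are preserved when one Möbius map is applied to all values.

Given a nonempty system $\Sigma$, define $G_\Sigma=G(H,A)$ as follows.

- For each condition, $H$ contains a new triangular prism. It has triangles $x_1x_2x_3$ and $x_1'x_2'x_3'$ and edges $x_ix_i'$. The foot of $x_i$ is $a_i$, and the foot of $x_i'$ is $b_i$.
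- $H$ has one more vertex $o$, adjacent to the vertex $x_1$ of every prism.
- $A$ consists of the variables of $\Sigma$ and one new vertex, the foot of $o$.

**Proposition 5.**

1. *If $t$ is generic and $(G_\Sigma,t)$ has a nontrivial lift, then the values of $t$ on the variables form a weak solution of $\Sigma$.*
2. *If $\Sigma$ has a strict solution, then $(G_\Sigma,t)$ has a nontrivial lift for some generic $t$.*

*Proof.* Consider one prism, and write $a_i,b_i$ also for the positions of its feet. By Lemma 1, a lift of the prism over $s$ has the form
$$(w,r)=(\alpha+\beta s,\ c+|\beta|^2s),\qquad (w,r)=(\alpha'+\beta's,\ c'+|\beta'|^2s)$$
on the first and second triangle respectively. Put $\delta=\alpha-\alpha'$ and $\eta=\beta-\beta'$. The three remaining edges say that $F(a_i,b_i)=0$, where
$$\begin{aligned}F(u,u')&=|\alpha+\beta u-\alpha'-\beta'u'|^2-(u-u')\big(c+|\beta|^2u-c'-|\beta'|^2u'\big)\\&=|\delta|^2+(2\delta\cdot\beta-c+c')\,u+(c-c'-2\delta\cdot\beta')\,u'+|\eta|^2uu'.\end{aligned}\tag{4}$$
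In particular, $F(u,u)=|\delta+\eta u|^2$. (A Euclidean version of (4) appears in [DJS], and the prism itself is studied in [CCN].)

Let $\Phi(u,u')=u'(m_3u+m_4)-(m_1u+m_2)$. This irreducible polynomial defines the graph of $g$, and $\Phi(u,u)$ is the fixed-point polynomial of $g$.

*Part 1.* Take $(w,r)$ from Lemma 4. We first show that $F\not\equiv0$ for each prism.

If $F\equiv0$, then (4) gives $\alpha=\alpha'$, $\beta=\beta'$ and $c=c'$. At all six vertices, (1) then reads
$$|\alpha|^2+(2\alpha\cdot\beta-c)s_x+c\,t_x+|\beta|^2s_xt_x=0.$$
The coefficients are not all zero, since $w_x\ne0$. So the six vectors $(1,s_x,t_x,s_xt_x)$ do not span $\mathbb R^4$.

With $s$ fixed, these vectors do span $\mathbb R^4$ if we substitute $t_x=0$ on one triangle and $t_x=1$ on the other. So some $4\times4$ minor is a nonzero polynomial in the six $t_x$, with coefficients in $\mathbb Q(s)$. The $t_x$ are algebraically independent over $\mathbb Q(s)$, so this minor does not vanish. This is a contradiction.

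The polynomial $(m_3u+m_4)F(u,g(u))$ has degree at most two and vanishes at $a_1,a_2,a_3$. So $F$ vanishes on the graph of $g$, and is a nonzero scalar multiple of $\Phi$. Thus the fixed-point polynomial is a multiple of $|\delta+\eta u|^2$. Cauchy–Schwarz gives $\Delta\le0$.

*Part 2.* Perturb the strict solution so that its values are finite and algebraically independent. Use them as the values of $t$ on the variables.

*Claim.* For each prism there is a nonempty open set of points $(t_x)\in\mathbb R^6$ for which the prism has a lift $(w,r)$ over $s$ that satisfies (1) and has all $r_x>0$.

Since $\Delta<0$, we may change the sign of $\Phi$ so that $\Phi(u,u)=|\delta+\eta u|^2$ with $\delta,\eta$ linearly independent. Choose $\alpha',\beta'$ so that $\delta,\eta,\alpha',\beta'$ are linearly independent. Put $\alpha=\alpha'+\delta$ and $\beta=\beta'+\eta$.

Then $F-\Phi$ vanishes for $u=u'$, so it is a scalar multiple of $u-u'$. Choose $c-c'$ to make $F=\Phi$. Add a large constant to both $c$ and $c'$ so that all six $r_x$ are positive. All $w_x$ are nonzero, by linear independence.

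The Gram matrix of $\alpha,\beta,\alpha',\beta'$ is positive definite, so its entries can be perturbed freely. Make an arbitrary small perturbation of the eight numbers
$$|\alpha|^2,\ \alpha\cdot\beta,\ |\beta|^2,\ c,\qquad |\alpha'|^2,\ \alpha'\cdot\beta',\ |\beta'|^2,\ c'.$$
We can restore $F=\Phi$ by small changes of $\alpha\cdot\alpha'$, $\alpha'\cdot\beta$, $\alpha\cdot\beta'$ and $\beta\cdot\beta'$. Indeed, these occur respectively in the four coefficients of (4), one in each.

On the first triangle, (1) is equivalent to
$$t_x=\frac{(c-2\alpha\cdot\beta)s_x-|\alpha|^2}{|\beta|^2s_x+c}.$$
This is a Möbius map of $s_x$, with determinant
$$(c-\alpha\cdot\beta)^2+|\alpha|^2|\beta|^2-(\alpha\cdot\beta)^2>0.$$
Its four coefficients range over an open set, so its values at $a_1,a_2,a_3$ range over an open set. The same holds, independently, on the second triangle. This proves the claim.

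Choose the $t_x$ in these open sets, one prism at a time, keeping all chosen numbers algebraically independent. Then choose $s_o>t_o$, both larger than all previous numbers, again keeping independence.

Put $r_o=1$. Let $w_o$ be orthogonal to all other $w_x$, with $|w_o|^2=s_o-t_o$. It remains to satisfy (3) for each edge $ox$, that is,
$$0=(s_x-t_o)+(s_o-t_x)r_x.$$
The first term is negative and the second is positive. Replacing $(w,r)$ by $(\lambda w,\lambda^2r)$ on the prism containing $x$ preserves its other equations, and a suitable $\lambda>0$ satisfies this one. Lemma 4 now gives a nontrivial lift. ∎

## 6. Arithmetic with elliptic conditions

Open conditions cannot impose exact equations. We impose them up to a doubly exponentially small error, a standard device in $\exists\mathbb R$-hardness proofs (see, for example, [MS]).

**Proposition 6.** *From an instance of ETR-INV one can construct in polynomial time a system $\Sigma$ of elliptic conditions with the following properties. If the instance is solvable, $\Sigma$ has a strict solution. If it is not, $\Sigma$ has no weak solution.*

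*Proof.* We use three special variables named $0,1,\infty$. They will occur together in a triple. After applying a Möbius map, we may therefore assume that they take these values in any solution. Below we write the weak form of each condition. The strict form has strict inequality.

**The basic condition.** Let $R(a,b,c,e)$ be $[\infty,c,e\to b,\infty,a]$. Here
$$g(u)=b+\frac{(a-b)(e-c)}{u-c},$$
so the condition says
$$(b-c)^2\le4(b-a)(e-c).\tag{5}$$

**A large number.** For $k\ge1$, put $m=k+60$. Let $\Gamma_k$ be the system
$$R(0,1,1,\omega_0),\qquad R(1,\omega_0,0,\omega_0),\qquad R(0,1,\omega_j,\omega_{j+1})\quad(0\le j<m).$$
By (5), the first two conditions give $\omega_0\ge4/3$. In terms of $\sigma_j=(\omega_j-1)/4$, every weak solution satisfies
$$\sigma_0\ge\tfrac1{12},\qquad \sigma_{j+1}\ge\sigma_j+\sigma_j^2.$$
Hence $\sigma_{60}\ge\frac1{12}(\frac{13}{12})^{60}>2$, and so $\omega_m\ge2^{2^k}$.

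The system $\Gamma_k$ has strict solutions with $\omega_m$ arbitrarily large: take $\omega_0=2$ and each later term large enough. Write $\varepsilon=1/\omega_m$.

**Addition.** Let $S(x,y,z)$ be $[\omega_m,0,x\to\infty,y,z]$. Here
$$g(u)=\frac{y+\kappa u}{1-\varepsilon u},\qquad \kappa=\frac{z-y}{x}-\varepsilon z.$$
The fixed points solve $\varepsilon u^2+(\kappa-1)u+y=0$. So the condition says
$$\Big(\frac{z-x-y}{x}-\varepsilon z\Big)^2\le4\varepsilon y.$$
For $x,y,z\in[\frac14,4]$ this has two consequences.

- If $S(x,y,z)$ holds weakly, then $|z-x-y|\le4(4\varepsilon+4\sqrt\varepsilon)\le32\sqrt\varepsilon$.
- If $z=x+y$ and $\varepsilon<\frac1{16}$, then $S(x,y,z)$ holds strictly, because $\varepsilon z^2<1\le4y$.

**Mirror conditions.** The *mirror* of a condition is obtained by interchanging the names $0$ and $\infty$ and replacing each $\omega_j$ by a new variable $\omega_j'$. By invariance under $u\mapsto1/u$, the mirror holds exactly when the original holds for the reciprocal values.

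So, in the presence of the mirror of $\Gamma_k$, the mirror of $S(x,y,z)$ has the two properties above for the equation $1/x+1/y=1/z$. The role of $\varepsilon$ is played by $\omega_m'\in(0,2^{-2^k}]$.

**Rewriting the instance.** An equation $x+y=z$ in which $z$ is the same variable as $x$ or $y$ is unsatisfiable in the given range. We may assume that none occurs.

Add variables $h^-,h^+$ and the equations $h^-+h^-=1$ and $1+1=h^+$. Replace each equation $x=1$ by $h^-+h^-=x$. Replace each equation $xy=1$ by
$$\frac1x+\frac11=\frac1{x'},\qquad\frac1y+\frac11=\frac1{y'},\qquad x'+y'=1,$$
with two new variables $x',y'$. This is valid because $\frac{x}{1+x}+\frac{y}{1+y}=1$ is equivalent to $xy=1$ for positive $x,y$.

Call the original variables and those just added the *working variables*. Let $Q$ be the compact set of assignments to them with values in $[\frac14,4]$ such that
$$(x-h^-)(h^+-x)\ge0\quad\text{for each original variable }x.$$
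The instance is solvable exactly when the rewritten equations have a solution in $Q$. Any such solution has all its values in $[\frac13,2]$.

Let $\rho$ be the minimum over $Q$ of the largest absolute error in the rewritten equations. The ray $[\rho,\infty)$ has an existential definition of polynomial length. By (R4) we can compute a polynomially bounded $\ell$ such that either $\rho=0$ or $\rho>2^{-2^\ell}$. Put $k=\ell+5$.

**The system.** Let $\Sigma$ consist of the following conditions.

1. The system $\Gamma_k$ and its mirror.
2. For each working variable $x$, the condition $R(0,1,0,x)$ and its mirror. These say $\frac14\le x\le4$.
3. For each rewritten equation, the corresponding condition $S$ or its mirror.
4. For each original variable $x$, the condition $R(h^-,x,x,h^+)$. This says $(x-h^-)(h^+-x)\ge0$.

A weak solution gives a point of $Q$ with error at most $32\cdot2^{-2^{k-1}}<2^{-2^\ell}$. So $\rho=0$, and the instance is solvable.

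Conversely, an exact solution of the rewritten equations in $Q$ extends to a strict solution of items 1–3. Decrease $h^-$ and increase $h^+$ slightly. Items 1–3 still hold strictly, and now item 4 does too. ∎

## 7. Proof of Theorem A and Corollary A′

**Hardness.** Given an instance of ETR-INV, construct $\Sigma$ by Proposition 6. By Proposition 5 and Lemma 3, the instance is solvable if and only if $G_\Sigma^{(d)}$ is not generically universally rigid in $\mathbb R^d$. With (R5), this proves $\forall\mathbb R$-hardness.

**Membership.** Let $G$ have $n$ vertices and put $N=dn$. Let $U\subseteq\mathbb R^N$ be the set of configurations that are not universally rigid. It has an existential definition of polynomial length: there is a configuration in $\mathbb R^n$ with the same edge lengths in which some other distance differs.

The graph fails to be generically universally rigid exactly when $U$ has nonempty interior. We express this by an existential sentence, following Koiran's method for eliminating generic quantifiers [Ko].

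Put $M=N(N+1)$ and
$$W=\{(z_0,\dots,z_N)\in\mathbb R^M:\ \exists p\in\mathbb R^N\text{ with }p+z_j\in U\text{ for }j=0,\dots,N\}.$$
If $U$ has interior, then $W$ contains a neighbourhood of $0$. Otherwise
$$\dim W\le N+(N+1)(N-1)<M,$$
so $W$ has empty interior.

By (R4), $W$ is described by signs of nonzero polynomials whose degrees and bit lengths are at most $D$. Here $D$ is a power of two and $\log D$ is polynomially bounded. Put $B=2D$ and
$$\xi(\tau)=\big(\tau,\tau^B,\tau^{B^2},\dots,\tau^{B^{M-1}}\big).$$
Substituting $\xi(\tau)$ sends distinct monomials of degree at most $D$ to distinct powers of $\tau$. Each describing polynomial therefore becomes a nonzero polynomial in $\tau$ with the same coefficients. By Cauchy's bound it has no root in $(0,2^{-B}]$.

So membership of $\xi(\tau)$ in $W$ is constant on this interval, and if $\xi(\tau)$ lies in $W$, it is an interior point. Thus $U$ has interior if and only if $\xi(2^{-B})\in W$.

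The coordinates of $\xi(2^{-B})$ are obtained from $\frac12$ by $M\log_2B$ squarings. So this last statement is an existential sentence of polynomial length. This proves Theorem A. ∎

**Proof of Corollary A′.** Take $G_\Sigma$ with $\Sigma=\Gamma_{k+1}$. It has $O(k)$ vertices. By Proposition 5(2) and Lemma 3, it is not generically universally rigid on the line.

Let $t$ be generic and not universally rigid. By (R1), Lemma 2 and Proposition 5(1), $t$ gives a weak solution of $\Gamma_{k+1}$. So the vertices $0,1,\infty,\omega_m$ have a cross-ratio of at least $2^{2^{k+1}}$. A cross-ratio is at most the square of the ratio of the largest to the smallest distance. ∎

## 8. Proof of Theorem C

A partial symmetric matrix $K$ with specified diagonal is *completable* if it has a PSD completion. Equivalently, there are vectors whose inner products agree with the specified entries. We say that such vectors *realize* $K$.

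Both completion problems are instances of SDF. PSD completion reduces to distance matrix completion: add an origin, and prescribe the squared distances $K_{ii}$ to the origin and $K_{ii}+K_{jj}-2K_{ij}$ for specified pairs. It remains to reduce SDF to PSD completion.

**Step 1: bounding the variables.** This step is known; compare [BCN]. By (R4), there is a computable, polynomially bounded $\ell$ such that $M_0+\sum x_iM_i\succeq0$, if feasible, has a solution with all $|x_i|\le2^{2^\ell}$. So it is feasible exactly when the following system is:
$$\tau_0=\tfrac12,\qquad\begin{pmatrix}1&\tau_j\\\tau_j&\tau_{j+1}\end{pmatrix}\succeq0\quad(0\le j<\ell),\qquad\tau_\ell M_0+\sum x_iM_i\succeq0,$$
with all variables in $[-1,1]$. Indeed, the first two constraints force $\tau_\ell\ge2^{-2^\ell}$, and they allow equality.

Write the whole system as one linear matrix inequality $N(x)\succeq0$. Scale it so that the diagonal entries of $N(x)$ are at most $1$ when all variables lie in $[-1,1]$.

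**Step 2: unit vectors.** In dimension at least two, a vector has norm at most $1$ exactly when it is the midpoint of two unit vectors. So a matrix with diagonal at most $1$ is PSD exactly when it is the Gram matrix of such midpoints. Also, a number lies in $[-1,1]$ exactly when it is the inner product of two unit vectors.

Use a new pair of unit vectors for each row of $N$ and for each variable. The problem becomes that of finding unit vectors $u_1,\dots,u_n$ satisfying a list of rational equations
$$\sum_{\nu=1}^m a_\nu\,u_{i_\nu}\cdot u_{j_\nu}=b.\tag{6}$$
By padding with zero coefficients, we use the same $m$ in each equation.

**Step 3: orthogonal copies.** Introduce vectors $u_i^\nu$ for $i\le n$ and $\nu\le m$. Prescribe $|u_i^\nu|^2=1$, and prescribe $u_i^\nu\cdot u_j^{\nu'}=0$ whenever $\nu\ne\nu'$.

We can force a new vector to equal any rational combination $\sum_\nu a_\nu u^\nu_{i_\nu}$. To do so, prescribe its inner product with $u^\nu_{i_\nu}$ to be $a_\nu$, and its squared norm to be $\sum a_\nu^2$. This works because the vectors $u^\nu_{i_\nu}$ are orthonormal.

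Using two new vectors each time, prescribe
$$(u_i^1-u_i^\nu)\cdot(u_j^1+u_j^\nu)=0\qquad\text{for all }i,j\text{ and all }\nu>1.$$
These entries say that all $m$ copies have the same Gram matrix. For each equation (6), prescribe
$$\Big(\sum_\nu a_\nu u^\nu_{i_\nu}\Big)\cdot\Big(\sum_\nu u^\nu_{j_\nu}\Big)=b.$$
This says that the common Gram matrix satisfies (6).

Conversely, $m$ mutually orthogonal copies of a solution of (6) realize all prescribed entries. The resulting partial matrix has polynomial size. ∎

## 9. Proof of Theorem B

**Proposition 7.** *Let $K^0$ be a rational partial matrix with specified diagonal. In polynomial time one can construct a framework in $\mathbb R^d$, on distinct integer points of the moment curve, such that:*

1. *if $K^0$ is not completable, the framework is super stable;*
2. *if $K^0$ is completable, the framework is not dimensionally rigid.*

*Proof.* We may assume that the diagonal is nonnegative, since otherwise we can substitute a fixed noncompletable instance. By adding an index with diagonal entry $1$ and no other specified entry, we may assume that some diagonal entry is positive.

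Add two further indices, numbered $1$ and $2$, whose rows are fully specified and zero. Let the index set now be $\{1,\dots,n\}$. On the specified positions put
$$K_{ij}=K^0_{ij}+1+ij.$$
If vectors $u_i$ realize $K^0$, then the vectors $k_i=(1,i,u_i)$ realize $K$. Conversely, suppose that vectors $k_i$ realize $K$. After an orthogonal transformation, $k_1=(1,1,0)$ and $k_2=(1,2,0)$. The inner products with these two vectors force $k_i=(1,i,u_i)$, and the $u_i$ realize $K^0$. So $K$ is completable if and only if $K^0$ is.

**The graph.** Let $A=\{1,\dots,n\}$. For each specified pair $i<j$, give $H$ two disjoint edges $xx'$ on new vertices, where $x$ has foot $i$ and $x'$ has foot $j$. Call these edges *rungs*. Also join any two vertices of $H$ that have the same foot.

Since row $1$ is fully specified, $H$ is connected and every element of $A$ is a foot. Put $G=G(H,A)$.

**The positions.** Choose distinct rational numbers $\rho_x>\max_iK_{ii}$, for $x\in V(H)$, such that each rung satisfies
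$$(i-j)(\rho_x-\rho_{x'})=K_{ii}+K_{jj}-2K_{ij}.\tag{7}$$
The rungs are disjoint, so these numbers can be chosen one rung at a time, with polynomial bit length.

Put $t_i=i$ for $i\in A$. For $x$ with foot $i$, put
$$t_x=i-K_{ii}/\rho_x\in(i-1,i).$$
Then $t$ is positive and injective. Let $D$ be a positive common denominator of its values.

Let $\gamma(u)=(u,\dots,u^d)$. Place each vertex $a$ of $G$ at $p_a=\gamma(Dt_a)$. Place the apexes of $G^{(d)}$ at $\gamma(-1),\dots,\gamma(-(d-1))$.

Put $\varphi(u)=\prod_{c=1}^{d-1}(u+c)$. Since $\varphi(u)$ and $u\varphi(u)$ have degree at most $d$, there is a linear map $\pi$ with
$$\pi(1,\gamma(u))=\varphi(u)\,(1,u/D).$$
This map is onto, and the apex vectors are a basis of its kernel. So $p$ projects to $t$, with $\mu_a=\varphi(Dt_a)$.

*Part 1.* Suppose that $(G^{(d)},p)$ is not super stable. Lemmas 2 and 4 give a lift $(w,r)$ of $(H,s)$ satisfying (1).

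Vertices with the same foot $i$ are adjacent and have the same value of $s$. So they share one vector, which we call $w_i$. Put $\lambda_i=|w_i|^2/K_{ii}>0$. By (1), $r_x=\lambda_i\rho_x$ when $x$ has foot $i$. By (7), each rung gives
$$|w_i-w_j|^2=\lambda_j(K_{ii}+K_{jj}-2K_{ij})+(i-j)(\lambda_i-\lambda_j)\rho_x.$$
The two rungs for the pair $i,j$ have different values of $\rho_x$, so $\lambda_i=\lambda_j$. Hence all $\lambda_i$ equal one number $\lambda$, and the vectors $w_i/\sqrt\lambda$ realize $K$. So $K^0$ is completable.

*Part 2.* Let $u_i$ realize $K^0$, and put $k_i=(1,i,u_i)$. For $x$ with foot $i$, put $(w_x,r_x)=(k_i,\rho_x)$. By (7) this is a lift of $(H,s)$. It satisfies (1), and therefore (3).

Define
$$f_i=(-t_i,1,0)\quad(i\in A),\qquad f_x=(-t_x,1,0)-\frac2{\rho_x}k_i\quad(x\text{ with foot }i).$$
We claim that
$$f_a\cdot f_b=1+t_at_b\qquad\text{whenever }a=b\text{ or }ab\in E(G).\tag{8}$$
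This is clear within $A$. It holds for a vertex and its foot because $(-i,1,0)\cdot k_i=0$. For equal or adjacent $x,x'\in V(H)$, with feet $i,j$,
$$f_x\cdot f_{x'}-1-t_xt_{x'}=\frac{2}{\rho_x\rho_{x'}}\Big(2k_i\cdot k_j-(j-t_x)\rho_x-(i-t_{x'})\rho_{x'}\Big),$$
which is zero by (3). This proves (8).

The vectors $f_i$, $i\in A$, span the first two coordinates, and some $u_i$ is nonzero. So all the vectors $f_a$ together span a space of dimension at least three.

Put $\tilde f_a=\mu_af_a$ on $G$, and $\tilde f_c=0$ at the apexes. By (8),
$$\tilde f_a\cdot\tilde f_b=\pi(\hat p_a)\cdot\pi(\hat p_b)$$
for equal or adjacent vertices of $G^{(d)}$. With $L(z)=\pi(0,z)$, it follows that $|\tilde f_a-\tilde f_b|=|L(p_a-p_b)|$ on every edge.

Choose $\theta>0$ so that $I-\theta^2L^{\mathsf T}L$ is positive definite, and put
$$q_a=\big(\theta\tilde f_a,\ (I-\theta^2L^{\mathsf T}L)^{1/2}p_a\big).$$
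Then $q$ is equivalent to $p$.

The second block of $q$ already has affine dimension $d$. If $q$ had affine dimension $d$, then $\tilde f_a$ would be a linear function of $\hat p_a$. This function would vanish on the $d-1$ independent apex vectors, so it would have rank at most two. But the vectors $\tilde f_a$ span at least three dimensions. Hence $q$ has affine dimension greater than $d$. ∎

**Lower bounds.** Super stability implies universal rigidity, which implies dimensional rigidity. So the framework of Proposition 7 has all three properties when $K^0$ is not completable, and none of them otherwise. By Theorem C, the complement of SDF reduces to each of the three problems. By (R6), so does SDF.

**Upper bounds.** Let $(G,p)$ be rational and span $\mathbb R^d$. A conic at infinity can be detected by linear algebra. Let $\Pi$ be the orthogonal projector onto the space of linear dependencies among the $\hat p_i$. It is a rational matrix computable in polynomial time.

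A full stress matrix exists if and only if some stress matrix satisfies $\Omega\succeq\Pi$. So super stability reduces to SDF.

A configuration with Gram matrix $X$ is an affine image of $p$ if and only if $\operatorname{tr}(\Pi X)=0$. By (R3), $(G,p)$ therefore fails to be dimensionally rigid exactly when the following system in $X$ and $z$ is feasible:
$$X\succeq0,\qquad X_{ii}+X_{jj}-2X_{ij}=|p_i-p_j|^2\ \ (ij\in E),\qquad\begin{pmatrix}\operatorname{tr}(\Pi X)&1\\1&z\end{pmatrix}\succeq0.$$
By (R6), dimensional rigidity reduces to SDF. By (R3) and the conic test, so does universal rigidity. This proves Theorem B. ∎

### A remark on projective invariance

We constructed $q$ explicitly because dimensional rigidity is not projectively invariant in general, contrary to the statement in §13 of the arXiv version of [CG]. That statement is not used above. Here is a counterexample.

Take a prism on the line with triangles at $(1,2,3)$ and $(4,5,6)$, matched in order. It flexes into the plane as a parallelogram linkage, so it is not dimensionally rigid. Its image under $u\mapsto60/u$ has triangles at $(60,30,20)$ and $(15,12,10)$.

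In any framework equivalent to this image, after a translation, the triangles lie on lines $u\mapsto ue$ and $u'\mapsto\alpha+u'e'$, with $e,e'$ unit vectors. The polynomial
$$|\alpha+u'e'-ue|^2-(u-u')^2=|\alpha|^2+2u'\,\alpha\cdot e'-2u\,\alpha\cdot e+|e-e'|^2uu'$$
vanishes at the three matched pairs. So it is a scalar multiple of $uu'+20u'-20u$. The constant term gives $\alpha=0$. The linear terms then show that the multiple is zero, so $e=e'$. Thus the image is universally rigid, and in particular dimensionally rigid.

## References

[AAM] M. Abrahamsen, A. Adamaszek, T. Miltzow, *The art gallery problem is ∃ℝ-complete*, J. ACM 69 (2022).

[Al] A. Y. Alfakih, *On dimensional rigidity of bar-and-joint frameworks*, Discrete Appl. Math. 155 (2007).

[BCN] A. Bhardwaj, C. Chen, V. Narayanan, *Optimal cuts and optimal faces of exact Max-Cut semidefinite relaxations*, arXiv:2609.36827.

[BPR] S. Basu, R. Pollack, M.-F. Roy, *Algorithms in Real Algebraic Geometry*, 2nd ed., Springer, 2006.

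[CCN] B. Chen, R. Connelly, A. Nixon, *Universal rigidity of ladders on the line*, preprint, 2022.

[CG] R. Connelly, S. J. Gortler, *Iterative universal rigidity*, arXiv:1401.7029.

[CGT] R. Connelly, S. J. Gortler, L. Theran, *Generically globally rigid graphs have generic universally rigid frameworks*, arXiv:1604.07475.

[Co] R. Connelly, *Rigidity and energy*, Invent. Math. 66 (1982).

[CW] R. Connelly, W. Whiteley, *Global rigidity: the effect of coning*, Discrete Comput. Geom. 43 (2010).

[DJS] G. Z. Dantas e Moura, T. Jordán, C. Silverman, *On generic universal rigidity on the line*, arXiv:2305.14027.

[GHT] S. J. Gortler, A. D. Healy, D. P. Thurston, *Characterizing generic global rigidity*, Amer. J. Math. 132 (2010).

[GT] S. J. Gortler, D. P. Thurston, *Characterizing the universal rigidity of generic frameworks*, Discrete Comput. Geom. 51 (2014); arXiv:1001.0172.

[JN] T. Jordán, V.-H. Nguyen, *On universally rigid frameworks on the line*, Contrib. Discrete Math. 10 (2015).

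[Ko] P. Koiran, *The real dimension problem is $\mathrm{NP}_{\mathbb R}$-complete*, J. Complexity 15 (1999).

[LL] L. Liberti, C. Lavor, *Open research areas in distance geometry*, arXiv:1610.00652.

[LV] M. Laurent, A. Varvitsiotis, *Positive semidefinite matrix completion, universal rigidity and the Strong Arnold Property*, arXiv:1301.6616.

[MS] T. Miltzow, R. F. Schmiermann, *On classifying continuous constraint satisfaction problems*, FOCS 2021.

[Ra] M. V. Ramana, *An exact duality theory for semidefinite programming and its complexity implications*, Math. Programming 77 (1997).

[TV] S. P. Tarasov, M. N. Vyalyi, *Semidefinite programming and arithmetic circuit evaluation*, Discrete Appl. Math. 156 (2008).
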